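\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\arcsinh}{\operatorname{arcsinh}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\title{Crossing arcs in highly twisted links are canonical geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\footnotesize
\textbf{Abstract.} Take a prime, twist-reduced link diagram, alternating or not, with at least two twist regions and at least $10^6$ crossings in each. We prove that its crossing arcs are isotopic to simple geodesics, and that these geodesics are edges of the Epstein--Penner decomposition for cusps of equal meridian length. This proves the Sakuma--Weeks conjecture for the alternating knots in this class. The main tool is a Dehn filling estimate that is independent of the number of filled cusps. We also show that the conjecture fails for two-component links if the cusps are given equal volumes.
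\end{quote}

\section{Overview}

An essential arc between cusps of a hyperbolic link complement can be pulled tight to a geodesic. The arc may pass through itself on the way, so the geodesic need not be isotopic to it, or even embedded. The arcs most readily seen in a diagram are the crossing arcs, which join the two strands at a crossing. Sakuma and Weeks conjectured that in a reduced alternating diagram each of them is isotopic to an edge of the canonical decomposition, and in particular to a simple geodesic (\cite{SW}).

In this paper we prove this for diagrams with at least $10^6$ crossings in every twist region (Theorem 5.1). The number of twist regions is unrestricted, and the diagram need not alternate. For a link, the decomposition depends on the relative sizes of the cusps, and we make the meridians equally long. This choice matters: with cusps of equal volume, the conjecture is false (Example 6.1).

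The conjecture is known for 2-bridge links (\cite{ASWY, Gu}; see also the appendix to \cite{GF}) and for some symmetric families (\cite{SW}). Crossing arcs of reduced alternating diagrams are always \emph{homotopic} to geodesics (\cite{GMT, SY}). Our starting point is the theorem of Tsvietkova (\cite{Ts}). It says that crossing arcs of an alternating diagram are isotopic to simple geodesics, and are edges of a partially flat triangulation, provided that a solution of the equations of \cite{TT} satisfies certain inequalities. She checks these for families of closed braids. (Her sign condition is stated for one edge label, but the proof of \cite[Lemma 3.1]{Ts} uses it for all labels, and we read it that way. That these signs always hold is itself conjectural \cite[Conjecture 3.2]{TT}.) Theorem 5.1 needs neither a solution of equations nor alternation, and it gives the stronger conclusion that the arcs are canonical edges. It does not cover diagrams with short twist regions, such as her braids.

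A highly twisted link is a Dehn filling of a fully augmented link, in which the crossing arcs are geodesics. For a fixed augmented link, our conclusion for sufficiently long fillings follows from geometric convergence; triangulations in this regime are studied in \cite{GS, HP}. The difficulty is to find one threshold for all diagrams. Hodgson and Kerckhoff give a universal threshold for the filled manifold to be hyperbolic (\cite{HK2}). However, the effective bounds on the change in geometry (\cite{HK3, FPS}) require $\sum_j L_j^{-2}$ to be small, where the $L_j$ are the normalized lengths of the slopes. A sum of the same kind appears in Purcell's theorem that crossing circles are isotopic to geodesics (\cite[Theorem 5.5]{Pu}). Hamenst\"adt and J\"ackel allow arbitrarily many cusps, if these are sparsely distributed (\cite{HJ}). Our Theorem 4.1 bounds the change near any point outside the filling tubes in terms of $\min_j L_j$ alone.

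We use the cone deformations of Hodgson and Kerckhoff, and insert a weight $e^{-2h}$ into their integral formula. Exponential weights with exponents smaller than $2$ are used in \cite{HJ}, following Tian. The pointwise inequality that permits the exponent $2$ underlies the inflexibility theorem of Brock and Bromberg (\cite{BB}). Since $2$ is also the growth rate of volume in $\HH$, a volume count does not bound the total weight of the tubes. The new step is Proposition 3.2, which does bound it: each tube uses up a definite share of the flux of a subharmonic function.

Section 2 recalls what we need about cone deformations. Section 3 proves the packing estimate for tubes, and Section 4 deduces the filling theorem. Section 5 applies it to crossing arcs. Section 6 contains the counterexample for cusps of equal volume.

\section{Cone deformations}

Let $X$ be an orientable complete hyperbolic 3-manifold of finite volume, with slopes chosen on some of its cusps. The \emph{normalized length} $L_j$ of the $j$-th slope is its length on the cusp torus rescaled to have area $1$. Let $M$ be the filled manifold and $\Sigma=\bigcup_j\sigma_j$ the union of the core curves, so that $X=M-\Sigma$.

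For $0<t\le4\pi^2$, we write $M_t$ for a finite volume hyperbolic cone structure on $M$ with angle $\sqrt t$ along every $\sigma_j$, in which the unfilled cusps are complete. Its metric on $X$ is $g_t$, and $g_0$ is the complete metric. Let $\ell_j$ be the length of $\sigma_j$, and put $u_j=\sqrt t/\ell_j$. Near $\sigma_j$ the metric is $dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,d\zeta^2$, and the flat torus at radius $r$ has area
\[
a_j(r)=\frac{t}{2u_j}\sinh 2r .
\]

We use the following results of Thurston and of Hodgson and Kerckhoff (\cite{HK1, HK2}). They are stated in \cite{HK2} for closed $M$; for the setting with unfilled cusps, see \cite[Section 5]{FPS}.

\head{1) Existence.} A smooth family $M_t$ exists for small $t$. As $t\to0$, the metrics converge to $g_0$ on compact sets, the tubes converge to cusps, and $u_j\to L_j^2$. Suppose that the family exists on $(0,t_0)$, with $t_0\le4\pi^2$, and that the $\sigma_j$ have disjoint embedded tubes of radius bounded away from $0$. Then the family extends smoothly to a neighborhood of $t_0$. (This combines \cite[Theorem 3.12]{HK2}, Schl\"afli's formula and \cite[Theorem 4.8]{HK1}.)

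\head{2) Harmonic representatives.} At each time $t$, we have $\dot g_t=2\eta$ up to a Lie derivative, where $\eta$ is a symmetric, traceless, divergence-free tensor with $\nabla^*\nabla\eta=2\eta$. As a $TX$-valued 1-form, it satisfies $(d^\nabla)^*d^\nabla\eta=-\eta$. Put $\xi=*d^\nabla\eta$ and $E=|\eta|^2+|\xi|^2$. The function $E$ is integrable on the unfilled cusps. With the appropriate sign, the 2-form $\beta(v,w)=\pm(\langle\eta v,\xi w\rangle-\langle\eta w,\xi v\rangle)$ satisfies
\[
d\beta=E\,d\mathrm{vol},\qquad |\beta|\le E/2. \tag{2.1}
\]
The equality follows from the equation for $\eta$, and the inequality from Cauchy--Schwarz.

\head{3) Boundary terms.} Let $U$ be an embedded tube of radius $r$ about $\sigma_j$. Put $b_j=\int_{\partial U}\beta$, with $\partial U$ oriented as the boundary of $M-U$. In $U$,
\[
\eta+i\xi=-\frac1{4t}\,\omega_m+(x_j+iy_j)\,\omega_l+\omega_c,
\qquad\text{and}\qquad \frac{d}{dt}\log u_j=-2x_j. \tag{2.2}
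\]
Here $x_j,y_j$ are real numbers, and $\omega_c$ is a correction term that does not change the peripheral holonomy. The standard forms $\omega_m,\omega_l$ preserve the tangent planes of $\partial U$. With $T=\tanh r$, they act on these planes by
\[
\omega_m=\frac1{\sinh^2r}\begin{pmatrix}1&-iT\\-iT&-T^2\end{pmatrix},\qquad
\omega_l=\begin{pmatrix}-1&-iT\\-iT&2-T^2\end{pmatrix}.
\]
In $b_j$, the cross terms between $\omega_c$ and the standard forms vanish, and the contribution of $\omega_c$ is nonpositive. See \cite[Section 2]{HK2}. The proofs of these two facts take place inside one tube, so they apply to each $j$ separately.

\medskip
Put $\kappa=1/(4t\sinh^2r)$. Substitution shows that the standard forms contribute
\[
a_j(r)\,T\,\bigl[\,2(\kappa^2-x_j^2)-(1-T^2)(\kappa-x_j)^2-(3-T^2)y_j^2\,\bigr]
\]
to $b_j$. Therefore
\[
b_j\le 2a_j(r)\,T\,(\kappa^2-x_j^2). \tag{2.3}
\]

\section{Packing of tubes}

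Fix $L\ge1000$. The \emph{systole} of a flat torus is the length of its shortest essential loop. We use two closed tubes about each $\sigma_j$. The inner tube $U_j$ has boundary of area $1/20$, and we call its radius $r_j$. The outer tube $V_j$ has boundary of systole $0.7$, and we call its radius $R_j$. Both radii are defined in the model metric of Section 2, and depend continuously on $t$. We call $t$ \emph{good} if the following conditions hold.

\medskip
a) $u_j\ge0.99L^2$ for every $j$.

b) The tubes $V_j$ are embedded in $M_t$ and pairwise disjoint.
\medskip

Condition (a) gives $\sinh2r_j=u_j/(10t)>2500$. Hence
\[
r_j>4,\qquad \frac{e^{2s}}{20}\le a_j(r_j+s)\le\frac{1.001\,e^{2s}}{20}\quad(s\ge0),\qquad R_j-r_j>1. \tag{3.1}
\]
For the last inequality, note that $a_j(R_j)\ge\frac{\sqrt3}2(0.7)^2>0.42$, while $a_j(r_j+1)<0.37$.

Suppose that the tubes of radius $4$ have disjoint embedded interiors. Then we may argue locally in the universal cover $\widetilde X$ as we would in $\HH$, by a device of Kerckhoff (see \cite{Ko}). For $r\le1$, replace $\sinh r$ and $\cosh r$ by positive, increasing, convex functions on $(-\infty,1]$ that agree with them near $1$. The new metric on $X$ is complete and nonpositively curved. It follows that lifts of these tubes, of larger embedded tubes, and of embedded cusp neighborhoods are convex. Also, a ball of radius $3$ in $\widetilde X$ centered outside the tubes of radius $4$ is isometric to a ball in $\HH$.

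The first lemma is a crude form of the packing argument in \cite[Section 4]{HK2}.

\head{Lemma 3.1.} Consider a family consisting of a tube of radius at least $4$ about each $\sigma_j$, and possibly some horospherical cusp neighborhoods. Suppose their interiors are embedded and pairwise disjoint. If a member $V$ has boundary of systole at most $0.7$, then $V$ touches neither itself nor another member.

\head{Proof.} Otherwise a lift $\widetilde V$ is tangent at a point $z$ to a different lift $\widetilde V'$ of some member. There is a nontrivial deck transformation $g$ preserving $\widetilde V$, and a path on $\partial\widetilde V$ from $z$ to $gz$ of length at most $0.7$. Push this path a distance $1$ along the outward normals. Its length becomes at most $0.7\cdot1.001\,e<2$. Its endpoints become the centers of unit balls contained in $\widetilde V'$ and $g\widetilde V'$. These balls overlap, so $g\widetilde V'=\widetilde V'$. But distinct peripheral subgroups of $\pi_1X$ intersect trivially, because $X$ admits a complete hyperbolic metric. $\Box$

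\head{Proposition 3.2.} Let $t$ be good, and let $d$ denote distance in $M_t$. For every $i$, and for every point $p$ outside the outer tubes,
\[
\sum_{j\ne i}e^{-2d(U_i,U_j)}\le0.3,\qquad\qquad \sum_je^{-2d(p,U_j)}\le18.
\]

\head{Proof.} Let $Z$ be either $\sigma_i$ or $\{p\}$. In the first case, the index $j$ below omits $i$. Put
\[
f(s)=\coth s-1=\frac{2e^{-2s}}{1-e^{-2s}},\qquad F=f(d(Z,\cdot)),\qquad d_j=d(Z,U_j).
\]

We first show that $F$ is subharmonic on $X-Z$, by Calabi's barrier argument (\cite{Ca}). Take $z\in X-Z$ and a shortest path from $Z$ to $z$. If the cone angle is less than $2\pi$, the interior of this path avoids $\Sigma$, since otherwise it could be shortened. If the angle is $2\pi$, there are no singular points. Develop a neighborhood of the path into $\HH$, and let $d'$ be the distance from the developed point or axis $Z$. Near $z$ we have $d(Z,\cdot)\le d'$, with equality at $z$, and $\Delta d'\le2\coth d'$. Now $f'<0$ and $f''+2f'\coth s=0$. So $f(d')$ is a smooth subharmonic function that touches $F$ from below at $z$. Thus $F$ satisfies the sub-mean value inequality on small spheres about each point, as required. In particular,
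\[
\int\langle\nabla F,\nabla\psi\rangle\le0 \tag{3.2}
\]
for every Lipschitz function $\psi\ge0$ that vanishes near $Z\cup\Sigma$ and is constant far out in the cusps. The cusps can be cut off because they have finite volume and $\nabla F$ is bounded there.

Next we compare the averages of $F$ on $\partial U_j$ and $\partial V_j$. Write $\overline F_j(r)$ for the average on the torus of radius $r$ about $\sigma_j$, and put $w_j=R_j-r_j$. Since $d_j\ge w_j>1$,
\[
\overline F_j(r_j)\le f(d_j)\le2.4\,e^{-2d_j}.
\]
Some point of $\partial V_j$ is at distance $d_j-w_j$ from $Z$. It is the center of an embedded open flat disk of radius $0.35$ in $\partial V_j$. We have $f(s)\ge2e^{-2s}$, and
\[
\int_0^{0.35}2\pi s\,e^{-2s}\,ds=\frac\pi2\,(1-1.7e^{-0.7})>0.24 .
\]
Integrating over this disk and using (3.1), we get
\[
\overline F_j(R_j)\ge\frac{2\cdot0.24\,e^{-2(d_j-w_j)}}{1.001\,e^{2w_j}/20}\ge9.5\,e^{-2d_j}.
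\]

Finally we choose $\psi$. Let $\psi=0$ on $U_j$. On $V_j-U_j$, let $\psi$ be the radial function that rises from $0$ to $1$ with derivative $c_j/a_j(r)$. By (3.1),
\[
c_j=\Bigl(\int_{r_j}^{R_j}\frac{dr}{a_j(r)}\Bigr)^{-1}\ge\frac1{10}.
\]
This collar contributes $c_j\bigl(\overline F_j(R_j)-\overline F_j(r_j)\bigr)\ge0.7\,e^{-2d_j}$ to (3.2). If $Z=\{p\}$, let $\psi$ vanish on a small ball about $p$; if $Z=\sigma_i$, let it vanish on $U_i$. In either case let it rise radially to $1$ across a thin shell. Put $\psi=1$ elsewhere.

Since $f'(s)=-1/\sinh^2s$, the shell about $p$ contributes $-4\pi$. So $0.7\sum_je^{-2d_j}\le4\pi$, which gives the second inequality. As the shell about $U_i$ becomes thin, its contribution tends to $-1/(20\sinh^2r_i)\ge-0.21\,e^{-2r_i}$. In this case $d_j=r_i+d(U_i,U_j)$, and the first inequality follows. $\Box$

\section{Filling arbitrarily many cusps}

\head{Theorem 4.1.} Suppose that $L_j\ge L\ge1000$ for every $j$. Then the family $M_t$ extends smoothly through $t=4\pi^2$, and every $t\in(0,4\pi^2]$ is good. At each such time, every point $p$ outside the outer tubes satisfies
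\[
\int_{B(p,\,0.14)}|\eta|^2\le\frac{91}{L^4}. \tag{4.1}
\]
In the complete hyperbolic metric on $M$, the cores are geodesics whose lengths satisfy
\[
\Bigl|\log\frac{\ell_jL_j^2}{2\pi}\Bigr|\le\frac{500}{L^2}.
\]

We first prove the estimates at a single good time.

\head{Lemma 4.2.} If $t$ is good, then (4.1) holds, and $|x_i|\le6.2/L^2$ for every $i$.

\head{Proof of Lemma 4.2.} Apply (2.3) to $U_j$. Here $T>0.999$ and $\kappa=5/(u_jT)$, so $\kappa^2\le26/L^4$. Hence
\[
b_j\le2.6\,L^{-4}-0.0999\,x_j^2. \tag{4.2}
\]

Let $Z$ be either $U_i$ or $B(p,0.14)$. The ball misses the inner tubes, by (3.1). For $z\in M_t$, let $h(z)$ be the infimum, over paths from $Z$ to $z$, of the length of the part of the path outside $\bigcup_jU_j$. Then $h$ is 1-Lipschitz, vanishes on $Z$, and has a constant value $h_j$ on each $U_j$. For every $j$ there are distinct indices $j_1,\dots,j_n=j$ with
\[
h_j\ge d(Z,U_{j_1})+d(U_{j_1},U_{j_2})+\dots+d(U_{j_{n-1}},U_{j_n}).
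\]
If $Z=U_i$, we may take $j_1=i$. Sum over all such sequences, using Proposition 3.2 and $\sum_{n\ge0}0.3^n=10/7$. This gives
\[
\sum_je^{-2h_j}\le\frac{10}7\ \text{ for }Z=U_i,\qquad
\sum_je^{-2h_j}\le18\,e^{0.28}\cdot\frac{10}7<35\ \text{ for the ball.} \tag{4.3}
\]

Let $W=M_t-\bigcup_jU_j$. Apply Stokes' theorem to $e^{-2h}\beta$ on $W$. The unfilled cusps contribute no boundary term, since $E$ is integrable. We obtain
\[
\int_We^{-2h}E=\sum_je^{-2h_j}b_j+2\int_We^{-2h}\,dh\wedge\beta .
\]
By (2.1) and (4.2),
\[
\int_W(1-|\nabla h|)\,e^{-2h}E\ +\ 0.0999\sum_je^{-2h_j}x_j^2\ \le\ 2.6\,L^{-4}\sum_je^{-2h_j}.
\]
The integrand and all the terms on the left are nonnegative. If $Z=U_i$, then $h_i=0$, and (4.3) gives $x_i^2\le38/L^4$. If $Z$ is the ball, then $h$ and $\nabla h$ vanish on $Z$, and (4.3) gives $\int_ZE\le91/L^4$. $\Box$

\head{Proof of Theorem 4.1.} In the complete metric on $X$, the closed cusp neighborhoods of systole $0.7$ are embedded and disjoint, by Shimizu's lemma. Also $u_j\to L_j^2$ as $t\to0$. So all small $t$ are good.

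Let $t_0\le4\pi^2$ be maximal such that the family exists and is good on $(0,t_0)$. By (2.2) and Lemma 4.2, on this interval
\[
|\log(u_j/L_j^2)|\le12.4\,t/L^2<500/L^2. \tag{4.4}
\]
The tube radii exceed $4$, so the family extends to a neighborhood of $t_0$. By (4.4), condition (a) holds strictly at $t_0$. By continuity, the $V_j$ have disjoint embedded interiors at $t_0$, so Lemma 3.1 gives condition (b). Both conditions then persist near $t_0$. Hence $t_0=4\pi^2$, and this time is good. Lemma 4.2 gives (4.1). At $t=4\pi^2$ the metric is smooth and $u_j=2\pi/\ell_j$, so (4.4) gives the last claim. $\Box$

\section{Isotopy classes of crossing arcs}

We follow the terminology of \cite{FP}, and all diagrams are connected. A \emph{twist region} is a maximal chain of bigons placed end to end, or a crossing that meets no bigon. A diagram is \emph{prime} if every simple closed curve that crosses it in two points of edges has no crossings on one side. It is \emph{twist-reduced} if every simple closed curve that meets it only at two crossings, passing between opposite regions at each, bounds a chain of bigons joining these crossings.

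A choice of cusp neighborhoods determines the \emph{Epstein--Penner decomposition} into convex ideal polyhedra (\cite{EP}). It is dual to the Voronoi decomposition for the horoballs in $\HH$. Thus the geodesic between the centers of two horoballs is an edge exactly when some point has equal signed distance from these two, and greater signed distance from all others. Rescaling all the cusps by one factor changes nothing. So for a knot there is only one such decomposition, the canonical one.

\head{Theorem 5.1.} Let $D$ be a prime, twist-reduced diagram of a link $K$, with at least two twist regions and at least $10^6$ crossings in each. In the complete hyperbolic metric on $S^3-K$, the following hold.

1) Every crossing arc is isotopic to a simple geodesic. If one crossing arc is chosen in each twist region, these arcs are simultaneously isotopic to pairwise disjoint simple geodesics.

2) These geodesics are edges of the Epstein--Penner decomposition for cusps of equal meridian length. Hence they are edges of an ideal partially flat geodesic triangulation.

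3) Measured between horospheres on which the meridians have length $1$, each of them has length between $\log3.9$ and $\log4.1$.

\medskip
The proof occupies the rest of the section. Encircle each twist region by a crossing circle, and let $X$ be the complement of $K$ and these circles. The $j$-th circle bounds a disk punctured twice by $K$. Let $\gamma_j$ be the simple arc in this disk that joins the punctures. Sliding across bigons shows that each crossing arc of the $j$-th twist region is isotopic to $\gamma_j$ in $S^3-K$, by an isotopy supported near that region.

We recall the geometry of $X$ from \cite[Sections 2 and 3]{FP}, which builds on the appendix to \cite{La}. The manifold $X$ is hyperbolic. The punctured disks are totally geodesic, and the $\gamma_j$ are disjoint geodesics. There are cusp neighborhoods with disjoint embedded interiors whose boundaries are tiled by rectangles with sides $1$ and $w\ge1$. In these neighborhoods the meridians of $K$ have length $2$, and the horoballs at the two ends of a lift of $\gamma_j$ are tangent.

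The torus of the $j$-th circle consists of two congruent rectangles. If the twist region has $n_j$ crossings, the slope that restores $S^3-K$ has length $\sqrt{w^2+n_j^2}$. Therefore
\[
L_j^2=\frac{w^2+n_j^2}{2w}\ge n_j\ge10^6,
\]
and Theorem 4.1 applies with $M=S^3-K$ and $L=1000$.

Let $N_t$ be the union of the closed horospherical neighborhoods of the cusps of $M_t$ on which the meridians have length $m(t)$, where
\[
m(t)^2=3.95-t/400 .
\]
Note that $m(t)^2>3.85$ for $t\le4\pi^2$. Call $t$ \emph{admissible} if these neighborhoods and the tubes $V_j$ have disjoint embedded interiors. In that case $N_t$ misses the $V_j$, by Lemma 3.1. We call the lifts of the cusp neighborhoods to $\widetilde X$ horoballs. By the discussion before Lemma 3.1, the 3-neighborhood of each is isometric to a horoball in $\HH$.

Two distinct horoballs $H,H'$ have meridians $\mu,\mu'\in\pi_1X$. Lift their holonomies to matrices of trace $2$, and put
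\[
q(t)=|\operatorname{tr}(\mu\mu')-2| .
\]
Call the pair \emph{close} if $d(H,H')<0.08$. The centers of a close pair are joined by a geodesic in $\widetilde X$. Writing the holonomies as $z\mapsto z+1$ and $z\mapsto z/(cz+1)$, we find that $q=|c|$ and
\[
d(H,H')=\log(q/m^2). \tag{5.1}
\]

\head{Lemma 5.2.} At an admissible time, no point of $\widetilde X$ is within $0.14$ of three horoballs. The geodesics of close pairs project to simple geodesics in $X$, and any two of these are equal or disjoint.

\head{Proof of Lemma 5.2.} Suppose that $z$ is within $0.14$ of three horoballs. Two of the directions from $z$ to their centers make an angle $2\vartheta\le2\pi/3$. Move along their bisector a distance $s$, where $\tanh s=1/2$. The signed distances to these two horoballs change by
\[
\log(\cosh s-\cos\vartheta\,\sinh s)\le\log(\sqrt3/2)<-0.14 .
\]
So their interiors overlap, a contradiction.

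Now let the geodesics of two close pairs meet at $z$. If $z$ is interior to a horoball, both geodesics run from $z$ to its center, so they coincide. Otherwise $z$ is within $0.08$ of all the horoballs of both pairs, and the pairs coincide by the first claim. Finally, a deck transformation that preserves a close pair fixes the midpoint between its horoballs, and is therefore trivial. $\Box$

\head{Lemma 5.3.} At an admissible time $t>0$, every close pair satisfies $|\dot q|<1/400$.

\head{Proof of Lemma 5.3.} Let $o$ be the midpoint of the shortest segment from $H$ to $H'$. Let $Y$ be the union of the geodesic segments from $o$ to $\mu o$ and from $o$ to $\mu'o$. We first bound $\eta$ at a point $p\in Y$. By symmetry, assume that $p$ is on the first segment.

Use upper half-space coordinates in which $H$ lies above height $1$. The point $o$ has height in $(e^{-0.04},1]$, and $\mu$ translates by $m<2$. So $p$ has height in $(e^{-0.04},\sqrt2)$, and the ball $B=B(p,0.1)$ lies between heights $e^{-0.14}$ and $1.6$. The horoball $H'$ has Euclidean diameter greater than $0.9$, and its translates have disjoint interiors. Hence every nontrivial element of the stabilizer of $H$ translates by more than $0.9$. It moves each point of $B$ by more than $2\arcsinh(0.9/3.2)>0.2$, so it cannot identify two points of $B$.

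If $z$ and $gz$ both lie in $B$, then $z$ is within $0.14$ of $g^{-1}H$. By the previous paragraph, different such $g$ give different horoballs. So Lemma 5.2 shows that $B\to X$ is at most two-to-one. Its image lies within $0.14$ of a single point of $N_t$. By (4.1),
\[
\int_B|\eta|^2\le182\cdot10^{-12}.
\]

The equation $\nabla^*\nabla\eta=2\eta$ gives $\Delta|\eta|^2\ge-4|\eta|^2$. The radial function $\varphi(r)=\sin(\sqrt3\,r)/(\sqrt3\sinh r)$ solves $\Delta\varphi=-4\varphi$, has $\varphi(0)=1$, and exceeds $0.99$ for $r\le0.1$. By Green's formula, the mean of $|\eta|^2$ on the sphere of radius $r$ about $p$, divided by $\varphi(r)$, is nondecreasing in this range. Since $B$ has volume at least $\frac43\pi\cdot10^{-3}$, we get $|\eta(p)|^2\le242\int_B|\eta|^2$. Thus
\[
|\eta|\le2.1\cdot10^{-4}\quad\text{on }Y. \tag{5.2}
\]

Next we relate $q$ to the length of $Y$. For any two parabolics as above and any $z\in\HH$,
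\[
\sinh\frac{d(z,\mu z)}2\ \sinh\frac{d(z,\mu'z)}2\ \ge\ \frac q4 ,
\]
with equality on the geodesic between their fixed points. Indeed, the first factor is $\frac m2e^\delta$, where $\delta$ is the signed distance from $z$ to the horoball on which $\mu$ translates by $m$. The same holds for $\mu'$, and the two signed distances add up to at least $\log(q/m^2)$. Since $s\mapsto\arcsinh e^s$ is increasing and convex,
\[
d(z,\mu z)+d(z,\mu'z)\ge\Lambda(q):=4\arcsinh(\sqrt q/2).
\]

Change the family of metrics by an isotopy, so that $\dot g=2\eta$ near the image of $Y$ at the given time. Keep $Y$ fixed. Applying the developing maps, we see that its length at every nearby time is at least $\Lambda(q)$. Equality holds at the given time, so the two derivatives agree there. By (5.2), $|\Lambda'(q)\,\dot q|\le2.1\cdot10^{-4}\Lambda(q)$. Finally, $q<3.95\,e^{0.08}<4.3$, so
\[
\Lambda(q)/\Lambda'(q)=\tfrac12\sqrt{q(q+4)}\;\Lambda(q)<11 .
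\]
Hence $|\dot q|<0.00231<1/400$. $\Box$

\head{Proof of Theorem 5.1.} We first show that every $t\le4\pi^2$ is admissible. At $t=0$, the neighborhoods in $N_0$ and the crossing circle neighborhoods of systole $0.7$ lie strictly inside those of \cite{FP}. So for small $t$, the closed cusp neighborhoods and the closed tubes $V_j$ are embedded and disjoint.

Suppose that this first fails at $t_0$. By continuity $t_0$ is admissible, and by Lemma 3.1 the failure is a tangency of two horoballs. By (5.1), this pair has $q=m^2$ at $t_0$, and $q>m^2$ slightly earlier. Hence $\dot q(t_0)\le-1/400$, contradicting Lemma 5.3.

Now follow the pair of horoballs at the ends of a lift of $\gamma_j$. It has $q(0)=4$, so it is close for small $t$. As long as it stays close, Lemma 5.3 gives
\[
|q(t)-4|\le t/400<0.1,\qquad d(H,H')<\log(4.1/3.85)<0.07 .
\]
By continuity, it is close for all $t\le4\pi^2$. Its geodesic projects to an arc $\gamma_j(t)$, which varies continuously with $t$ and runs straight out the cusps. By Lemma 5.2, the arcs $\gamma_j(t)$ are simple. They are also pairwise disjoint, since their pairs of horoballs lie in different orbits, as they do at $t=0$. So they form an isotopy from $\bigcup_j\gamma_j$ to a union of geodesics in $M_{4\pi^2}$, which is $S^3-K$ with its complete metric. This proves (1). The bound on $q$ proves (3).

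At $t=4\pi^2$, consider the midpoint of the part of $\gamma_j(t)$ outside $N_t$. It is equidistant from two horoballs, at distance less than $0.04$. By Lemma 5.2, it is farther than $0.14$ from every other horoball. This point is far from $\Sigma$, so the same holds in the universal cover of $M$. Thus $\gamma_j(t)$ is an Epstein--Penner edge. Finally, the Epstein--Penner cells can be subdivided into ideal tetrahedra, with flat tetrahedra inserted where the subdivisions of a face disagree (see \cite{PW}). This proves (2). $\Box$

\section{Examples and conclusions}

For a link, the canonical decomposition is usually defined using cusps of equal volume. The next example shows that this normalization cannot be used in Theorem 5.1(2), and that under it the Sakuma--Weeks conjecture fails for links.

\head{Example 6.1.} Let $n=10^6$ and $k\ge150n$. Form a plane graph on vertices $v_0,\dots,v_k,v_\infty$, arranged as a fan about $v_\infty$, as follows. For $1\le i\le k$, join $v_{i-1}$ to $v_i$ by a path of $n$ edges, and join $v_i$ to $v_\infty$ by $n$ adjacent parallel edges. Join $v_0$ to $v_\infty$ by two paths of $n$ edges. Let $D$ be an alternating diagram with this checkerboard graph.

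The graph is 2-connected, its only parallel edges are those listed, and each of its 2-edge cuts lies within one of the paths. So $D$ is reduced, prime and twist-reduced, with $2k+2$ twist regions of $n$ crossings each. It represents the Montesinos link with tangles $1/n$, $1/n$ and $1/(n+1/(n+\cdots))$, where the continued fraction has $2k$ entries.

Since $n$ is even, one component $K_0$ runs between the first two tangles and has no self-crossings. The continued fraction has odd denominator, so the rest of the link is a 2-bridge knot $K_1$. The region $v_0$ is a triangle with one side on $K_0$ and two on $K_1$. Let $\gamma$ be the crossing arc at the corner between the two sides on $K_1$. We claim that $\gamma$ is not isotopic to an edge of the decomposition for cusps of equal volume.

First compare the areas of the two cusp tori of $N_{4\pi^2}$. The component $K_0$ bounds a disk that meets $K_1$ in $n$ points. A spanning disk with the fewest intersections gives an essential surface $S$ with $|\chi(S)|<n$. The boundary slope of such a surface has length at most $6|\chi(S)|$ on an embedded cusp (\cite[Theorem 5.1]{Ag}). The meridian is shorter than $2$, so the torus of $K_0$ has area less than $12n$.

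The torus of $K_1$ meets at least $4k$ ends of crossing geodesics. With this torus lifted to height $1$, each end lies above a horoball of diameter greater than $0.9$. The disks of diameter $0.9$ about these points are therefore embedded and disjoint, and the area exceeds $2k\ge300n$. The ratio of the two areas is thus greater than $25$. So when the cusps have equal volumes, the meridian of $K_0$ is more than $5$ times as long as that of $K_1$.

The triangular region lifts to an ideal triangle whose sides are crossing geodesics. Place its vertices at $\infty,0,z$, so that $\gamma$ corresponds to the side from $\infty$ to $0$. Take horoballs of meridian length $1$, with the one at $\infty$ at height $1$. By Theorem 5.1(3), the diameters $\delta_0,\delta_z$ of the other two lie between $1/4.1$ and $1/3.9$, and $|z|^2\le4.1\,\delta_0\delta_z$. In particular, $|z|<0.52$.

Up to a common rescaling, passing to equal volumes keeps the horoballs at $\infty$ and $0$, and multiplies $\delta_z$ by more than $5$. The points equidistant from the horoball at $\infty$ and a horoball of diameter $\delta$ form a hemisphere of radius $\sqrt\delta$. The hemisphere about $0$ has radius less than $0.51$. The hemisphere about $z$ has radius greater than $\sqrt{5/4.1}>0.52+0.51$, so it encloses the first. Hence every point equidistant from the horoballs at $\infty$ and $0$ is strictly closer to the horoball at $z$. The unique geodesic homotopic to $\gamma$ is therefore not an edge. This proves the claim.

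\medskip
The arc in this example is still isotopic to a simple geodesic, by Theorem 5.1(1). We also note that Theorem 5.1(3) confirms, for our diagrams, the conjectured bound $\log8$ on the lengths of crossing arcs (see \cite[Section 5]{FKP}).

We have not optimized the constant $10^6$. The method needs long filling slopes, and it does not decide the Sakuma--Weeks conjecture for all alternating knots. For links, our results suggest the following form of the problem.

\head{Question 6.2.} In a reduced alternating diagram of a hyperbolic link, is every crossing arc isotopic to an edge of the Epstein--Penner decomposition for cusps of equal meridian length?

\end{document}
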